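\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ph}{\varphi}
\newcommand{\M}{\mathrm{M}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\diag}{\mathrm{diag}}
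\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title[Modular categories of dimension $8m$]{Modular categories of dimension $8m$ with $m$ cube-free}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M20; Secondary 16T05}

\begin{abstract}
We classify the modular categories whose dimension divides $8m$, where $m$ is an
odd cube-free integer. They are all solvable, and they are exactly the gaugings,
by groups of square-free order, of pointed categories and of products of a
pointed category with an Ising category. The number $8$ cannot be replaced by
$16$. It follows that every fusion category of square-free dimension is
solvable. The proof rests on analogues for modular categories of Frobenius'
theorem and of Burnside's transfer theorem.
\end{abstract}

\maketitle

\section{Introduction}

The known modular categories of integer dimension can all be built from finite
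groups, pointed categories and Ising categories. Whether this is always so is the
Weakly Group-Theoretical Conjecture \cite[Question 2]{ENO2}, and one way to test
it is to prescribe the prime factorization of the dimension. For $m$ square-free,
dimension $4m$ was classified in \cite{BGNPRW} and dimension $p^3m$ by Bruillard,
Plavnik and Rowell \cite{BPR}. The non-pointed categories they find come from
Ising categories and from gaugings by $\Z/2$. Dimension $16m$ was studied in
\cite{BGPR}, and dimension $p^nm$ by Dong and Natale \cite{DN}; see also
\cite{OY,BD}. Natale \cite{Na1} proved the conjecture in dimension $p^aq^bm$, and
Czenky and Plavnik \cite{CP} proved it in odd dimension $p^2q^2r^2m$, again with
$m$ square-free. In each of these results at most three primes divide the
dimension more than once. We remove this restriction.

Throughout, modular categories are over $\C$, have integer dimension, and carry
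the spherical structure for which all objects have positive dimension. Our main
result is the following.

\begin{theorem}\label{thm:main}
Let $\cC$ be a modular category of dimension $2^am$, where $a\le3$ and $m$ is an
odd cube-free integer. Then $\cC$ is solvable, and it is a $G$-gauging of a
modular category $\cP$, where $|G|$ is square-free and either
\begin{itemize}
\item[(i)] $\cP$ is pointed, or
\item[(ii)] $\cP$ is the Deligne product of an Ising category and a pointed category.
\end{itemize}
Conversely, for such $G$ and $\cP$ with $|G|^2\dim\cP=2^am$, every homomorphism
$G\to\mathrm{Aut}^{br}(\cP)$ can be gauged. Its gaugings are parametrized by
torsors over $H^2(G,A)$ and $H^3(G,\C^\times)$, where $A$ is the group of
invertible objects of $\cP$.
\end{theorem}

The bound on $a$ is sharp, since the Drinfeld center of $\Rep(A_5)$ has dimension
$16\cdot225$ and is not solvable. Solvability persists if the two largest repeated
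primes are odd and have arbitrary exponents (Theorem \ref{thm:solvable}). That
range includes every dimension treated in \cite{BPR}.

Passing to Drinfeld centers we obtain a result which was proved in \cite{ENO2} for
dimensions with three prime factors.

\begin{cor}\label{cor:sqfree}
Every fusion category of square-free Frobenius-Perron dimension is solvable, and
is group-theoretical if it is integral. In particular, every semisimple Hopf
algebra of square-free dimension over $\C$ is group-theoretical.
\end{cor}

The key step is to produce an invertible object. It needs a hypothesis on one
prime only, as does Burnside's transfer theorem.

\begin{theorem}\label{thm:burnside}
Let $\cC$ be a modular category of dimension $N>1$ and let $p$ be the smallest
prime dividing $N$. Suppose that $p^3\nmid N$, or that $p=2$ and $16\nmid N$. Then
$\cC$ has a non-trivial invertible object. Moreover, $\cC$ contains a Tannakian
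subcategory of prime dimension, a non-trivial pointed modular subcategory, or an
Ising subcategory.
\end{theorem}

To prove this we show that the $p$-component of the modular representation has
only powers of $p$ in its denominators (Theorem \ref{thm:frobenius}). This gives a
theory of $p$-blocks, modeled on Brauer's \cite{Br}. For odd $N$ we finish with a
parity and counting argument adapted from Suzuki's work on CA-groups \cite{Su}.

One would like to treat every dimension that is free of fourth powers. We do not
achieve this. The only missing case is Theorem \ref{thm:burnside} for odd $p$ with
$p^3$ exactly dividing $N$.

\section{Preliminaries}

We refer to \cite{EGNO,DGNO} for the general theory, to \cite{ENO2} for
solvability, and to \cite{CGPW} for gauging. Let $\cC$ be a modular category of
dimension $N=D^2$, with set of simple objects $I$, dimensions $d_X$, twists
$\theta_X$ and unnormalized $S$-matrix $s$. Each $d_X^2$ is an integer dividing
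$N$, and the constituents of $X\otimes X^*$ have integer dimension. If $\cC$ is
not integral, then it has a non-trivial invertible object and $4\mid N$
\cite{GN,BPR}. If $N$ is odd, then $\one$ is the only self-dual simple object
\cite{NS1}.

Let $V$ be the complexified Grothendieck ring, with orthonormal basis $I$. We
write $x_X$ for the coordinates of $x\in V$, and $\tau(x)=x_\one$. The characters
of $V$ are given by $\ph_Y(X)=s_{XY}/d_Y$; these values are algebraic integers.
The weights $\mu(Y)=d_Y^2/N$ define a probability measure on $I$. With $S=s/D$ we
have
\[
(Sx)_Y=\frac{d_Y}{D}\ph_Y(x),\qquad \tau(x)=\sum_Y\mu(Y)\ph_Y(x),\qquad
\|x\|^2=\sum_Y\mu(Y)|\ph_Y(x)|^2 .
\]
The primitive idempotents of $V$ are $E_Y=\mu(Y)\sum_X\overline{\ph_Y(X)}X$.

Put $\fs=\smat{0&-1\\1&0}$, $\ft=\smat{1&1\\0&1}$ and
$\fu=\fs\ft\fs^{-1}=\smat{1&0\\-1&1}$. For a suitable root of unity $\gamma$ there
is a unitary representation $\rho$ of $\SL_2(\Z)$ on $V$ with $\rho(\fs)=S$ and
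$\rho(\ft)=T=\gamma^{-1}\diag(\theta_X)$. Let $n$ be the order of $T$. By
\cite{NS2} and \cite[Theorem II]{DLN}, $\rho$ factors through $\SL_2(\Z/n)$ and has
entries in $\Q(\zeta_n)$. Moreover, for $\sigma\colon\zeta_n\mapsto\zeta_n^b$ the
matrix $H_\sigma=\sigma(S)S^{-1}$ is a signed permutation matrix, and it equals
$\rho(\diag(b,b^{-1}))$. Comparing on $\fs$ and $\ft$ gives
\begin{equation}\label{eq:galois}
\sigma(\rho(g))=\rho\big(\diag(b,1)\,g\,\diag(b,1)^{-1}\big).
\end{equation}
Upper triangular matrices therefore act by monomial matrices whose non-zero
entries are roots of unity.

The Galois group acts on $I$ by $\ph_{\sigma Y}(X)=\sigma\ph_Y(X)$. This action
preserves $\mu$, and complex conjugation acts as duality. If $\cC$ is integral,
then $\sigma\one=\one$, $\theta_{\sigma Y}=\sigma^2\theta_Y$ and
$\sigma(s_{XY})=s_{\sigma X,Y}$, and $H_\sigma$ is $D/\sigma(D)$ times a
permutation matrix. In this case $\gamma^{24}=1$. As $\gamma$ may be multiplied by
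a cube root of unity, we then choose $\gamma^8=1$.

For a prime $p$, write $n=n_pn_{p'}$ with $n_p$ the $p$-part of $n$. Accordingly
$\SL_2(\Z/n)=\sG_p\times\sG_{p'}$, the Galois group is
$\Gamma_p\times\Gamma_{p'}$, and $S=S_pS_{p'}$, $T=T_pT_{p'}$. Let $\theta_p(X)$ be
the $p$-part of the root of unity $\theta_X$. The operator $U_p=ST_pS^{-1}$ is
multiplication by an element of $V$. We have $S_p^{-1}=T_pU_pT_p$, and $T_p,U_p$
generate $\rho(\sG_p)$. By \eqref{eq:galois}, $\rho(\sG_p)$ has entries in
$\Q(\zeta_{n_p})$. The matrices $S_p$ and $S_{p'}$ are symmetric, because
transposition corresponds to the anti-automorphism
$\smat{a&b\\c&d}\mapsto\smat{d&b\\c&a}$.

For a cyclotomic integer $\alpha\ne0$, let $\M(\alpha)$ be the mean of
$|\sigma\alpha|^2$ over its conjugates. Then $\M(\alpha)\ge1$, with equality only
for roots of unity. If $\alpha\in\Z[\zeta_{2^k}]$, then $\M(\alpha)$ is an integer.
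The first lemma is Burnside's classical argument.

\begin{lemma}\label{lem:nozero}
If $X\in I$ and $\ph_Y(X)\ne0$ for all $Y$, then $X$ is invertible.
\end{lemma}
\begin{proof}
Averaging $\|X\|^2=1$ over the Galois group gives
$\sum_Y\mu(Y)\M(\ph_Y(X))=1$. So $\M(\ph_Y(X))=1$ for all $Y$, and $Y=\one$ gives
$d_X=1$.
\end{proof}

\begin{lemma}\label{lem:variance}
Let $\ell$ be an odd prime and $h\mid\ell-1$. Let $\alpha$ be a cyclotomic integer
fixed by the subgroup of index $h$ in $\Gamma_\ell$, but not by $\Gamma_\ell$. Let
$\alpha_1,\dots,\alpha_h$ be its images under the $h$ cosets, and $\alpha_0$ their
mean. Then the Galois average of $\sum_j|\alpha_j-\alpha_0|^2$ is at least
$\ell(h-1)/h$.
\end{lemma}
\begin{proof}
Write $\alpha=\sum_ia_i\eta_i$, where $\eta_1,\dots,\eta_h$ are the Gauss periods
of conductor $\ell$ and the $a_i$ are algebraic integers fixed by $\Gamma_\ell$.
From $\sum_k\eta_{i+k}\overline{\eta_{j+k}}=\ell\delta_{ij}-(\ell-1)/h$ we get
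$\sum_j|\alpha_j-\alpha_0|^2=\frac{\ell}{h}\sum_{i<j}|a_i-a_j|^2$. The $a_i$ are
not all equal, so at least $h-1$ of these differences are non-zero.
\end{proof}

\section{Prime components of the modular representation}

In this section we bound the denominators of $\rho(\sG_p)$ and derive a theory of
blocks. We begin with a consequence of the Reshetikhin-Turaev TQFT.

For $c=b/r\in\Q$ in lowest terms with $r>0$, choose $g_c\in\SL_2(\Z)$ with first
column $(r,b)$, and take $g_0=1$. For $X\in I$ put $X[c]=\rho(g_c)X$. This vector
is well defined up to a root of unity.

\begin{prop}\label{prop:seifert}
\begin{itemize}
\item[(a)] If $c_1+\dots+c_u=0$ and $X_i\in I$, then
$\tau(X_1[c_1]\cdots X_u[c_u])$ is an algebraic integer.
\item[(b)] Let $\fl$ be a prime of $\overline\Q$ over $\ell$, and let $k$ be a power
of $\ell$. Suppose $c+c'+c''=0$, where the denominator of $c$ is prime to $\ell$ and
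that of $c'$ is $k$. For $X,X',X''\in I$ there is a root of unity $\omega$ such
that, for all $Z\in I$,
\[
\tau\big(Z^k\,X[c]^k\,X'[kc']\,X''[kc'']\big)\equiv
\omega\,\tau\big(Z\,X[c]\,X'[c']\,X''[c'']\big)^k\pmod{\fl}.
\]
\end{itemize}
\end{prop}
\begin{proof}
We use the TQFT of $\cC$ \cite[Chapter IV]{Tu}. Changing a framing, or the extended
structure of a manifold, multiplies an invariant by a root of unity, by Vafa's
theorem.

(a) Let $R$ be the least common denominator of the $c_i$. Let $\Sigma\to S^2$ be
the connected $\Z/R$-cover branched over $u$ points with monodromies $Rc_i$, and
let $F$ be the generator of the deck group. Color all preimages of the $i$-th
point by $X_i$. The mapping torus of $F$ is the Seifert manifold over $S^2$ with
invariants $c_1,\dots,c_u$, up to a common sign fixed by orientation conventions.
The marked points sweep out its $u$ distinguished fibers.

This manifold is obtained by gluing solid tori with cores $X_i$ to
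$(u\text{-holed sphere})\times S^1$, by means of the matrices $g_{c_i}$. The TQFT
assigns to the latter piece the form $(x_1,\dots,x_u)\mapsto\tau(x_1\cdots x_u)$.
So the invariant of the mapping torus is $\tau(\prod_iX_i[c_i])$ up to a root of
unity; compare \cite{Ha}. This invariant is also the trace of the operator
$\widehat F$ induced by $F$ on the state space of $\Sigma$. As $F^R$ only rotates
the framings of the marked points, $\widehat F$ has finite order. Its trace is
therefore a sum of roots of unity.

(b) Apply this construction to the invariants $0,c,c',c''$ and the colors
$Z,X,X',X''$. The quotient $\Sigma/\langle F^k\rangle$ is the $k$-fold cyclic cover
of $S^2$ branched over the last two points, so it is a sphere. On it the first two
points have $k$ preimages each, with invariants $0$ and $c$. The last two have one
preimage each, with invariants $kc'$ and $kc''$. So the left side of the
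congruence is $\mathrm{tr}(\widehat F^k)$ up to a root of unity. Since $\widehat F$
has finite order, $\mathrm{tr}(\widehat F^k)\equiv(\mathrm{tr}\,\widehat F)^k$
modulo $\fl$. The points colored by $Z$ form a free orbit and can be framed
equivariantly, so the roots of unity involved do not depend on $Z$.
\end{proof}

Congruences of this type, for rotations of $\mathrm{Hom}(\one,X^{\otimes k})$,
underlie the Cauchy theorems of \cite{KSZ,NS1}.

Given a prime $\fl$ of $\overline\Q$, let $\mathcal O$ be its valuation ring, and
let $L=\bigoplus_X\mathcal OX$, a subring of $V$. We say that $Y,Y'\in I$ lie in
the same \emph{block} if $\ph_Y\equiv\ph_{Y'}\pmod\fl$ on $L$. By the Chinese
remainder theorem, $\varepsilon_B=\sum_{Y\in B}E_Y$ lies in $L$ for each block $B$.

\begin{theorem}\label{thm:frobenius}
For every prime $\ell$, the matrices in $\rho(\sG_{\ell'})$ are integral at all
primes over $\ell$. Thus $\rho(\sG_p)$ has entries in $\Z[1/p,\zeta_{n_p}]$.
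\end{theorem}

For the center of $\Rep(G)$, the $(\one,\one)$ entry of $S_p$ is the proportion of
elements of $G$ of order prime to $p$. In that case the theorem recovers an
instance of Frobenius' theorem on the equation $x^k=1$.

\begin{proof}
Fix $\fl$ over $\ell$, and put $J=S_{\ell'}L$ and $J'=S_\ell L$. It suffices to
prove $J\subseteq L$. Since $S_\ell^2$ and $S_{\ell'}^2$ are monomial, $S$ exchanges
$J$ and $J'$.

For $c=b/r$, the lattice $L_c=\rho(g_c)L$ depends only on
$(r:b)\in\mathbb P^1(\Z/n)$, and so does its basis $\{X[c]\}_{X\in I}$, up to roots
of unity. By \eqref{eq:galois} we may take $\rho(g_{-c})=\overline{\rho(g_c)}$, so
$L_{-c}$ is dual to $L_c$ under the form $\tau(xy)$. Proposition
\ref{prop:seifert}(a) then gives $L_cL_{c'}\subseteq L_{c+c'}$. In particular
\begin{equation}\label{eq:module}
L\cdot\rho(g)L\subseteq\rho(g)L\quad\text{for all }g.
\end{equation}
Let $k$ be a large power of $\ell$, and put $c=n_\ell/n_{\ell'}$, $c'=n_{\ell'}/k$
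and $c''=-c-c'$. Then $L_{\pm c}=L_{-kc}=J$, $L_{c'}=J'$ and $L_{\pm c''}=SL$. Hence
\begin{equation}\label{eq:products}
JJ\subseteq L,\qquad JJ'\subseteq SL .
\end{equation}

Put $x=S_{\ell'}\one$, $z=S_\ell\one$ and $\kappa_Y=(S(xz))_Y$. Each $\kappa_Y$ lies
in $\mathcal O$, by \eqref{eq:products}. Since $S_{\ell'}$ is symmetric and $S^2$ is
duality,
\[
\sum_Yd_Y\kappa_Y=D\,\tau(xz)=D\,(S_{\ell'}S^2S_\ell)_{\one\one}=1 .
\]
So we may fix $Y$ for which both $d_Y$ and $\kappa_Y$ are units.

We claim that $\ph_Y(x)$ is a unit. Choose $X,X',X''$ so that $X[c]$, $X'[c']$ and
$X''[c'']$ are $x$, $z$ and $S^{-1}Y$ up to roots of unity. We have
$\tau(Zxz\cdot S^{-1}Y)=\ph_Y(Z)\kappa_Y$, so Proposition \ref{prop:seifert}(b) reads
\[
\tau(Z^kx^ky_k)\equiv\omega\,(\ph_Y(Z)\kappa_Y)^k\pmod\fl ,
\]
where $\omega$ is a root of unity and $y_k=X'[kc']X''[kc'']\in L_{-kc}=J$. By part
(a), $\tau(Lx^ky_k)\subseteq\mathcal O$. Modulo $\fl$ both sides are therefore
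additive and semilinear in $Z$, and the congruence holds for all $Z\in L$. Take
$Z=\varepsilon_B$, where $B$ is the block of $Y$. We find that
\[
\sum_{Y'\in B}\mu(Y')\,\ph_{Y'}(x)^k\,\ph_{Y'}(y_k)
\]
is a unit for all large $k$. As $x^2\in L$, the numbers $\ph_{Y'}(x)^2$, $Y'\in B$,
are integral and congruent to each other. If they lay in $\fl$, the sum would tend
to $0$, because $y_k$ stays in the fixed lattice $J$. This proves the claim.

Now $Sx\in J'$, so $x_1=S^{-1}(Y^*\cdot Sx)$ lies in $J$ by \eqref{eq:module}.
Further, $\ph_\one(x_1)=D(Sx)_Y=d_Y\ph_Y(x)$ is a unit. For any $z'\in J'$,
\eqref{eq:products} shows that $\tau(S(x_1z'))=\ph_\one(x_1)\,\tau(Sz')$ is
integral. Hence $\tau(J)=\tau(SJ')\subseteq\mathcal O$. Finally, if $y\in J$ then
$y_X=\tau(X^*y)\in\mathcal O$ for all $X$, by \eqref{eq:module}.
\end{proof}

Now fix a prime $p$ and a prime $\fp$ over it, and let $p^a$ be the $p$-part of
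$N$. Blocks are taken with respect to $\fp$. Let $B_0$ be the block of $\one$, and
$V_B$ the span of a block $B$. We say that $Y$ has \emph{full defect} if
$p\nmid d_Y^2$, and \emph{defect zero} if $p^a\mid d_Y^2$. Put
\[
W=p^{a/2}S_p,\qquad K=p^{-a/2}D\,S_{p'},\qquad w=W\one .
\]
Thus $s=WK$, and $K$ commutes with $\rho(\sG_p)$.

\begin{prop}\label{prop:blocks}
\begin{itemize}
\item[(i)] The entries of $K$, and of $p^{a/2}\rho(g)$ for $g\in\sG_p$, are
algebraic integers. Moreover $p^{a/2}\rho(g)_{XY}/d_X$ is integral at $p$.
\item[(ii)] $\sG_p$ preserves each $V_B$.
\item[(iii)] If $B$ contains an object of full defect, there is a unit $\kappa_B$
with $W_{XY}\equiv\kappa_Bd_Xd_Y\pmod\fp$ for all $X,Y\in B$.
\item[(iv)] If $Y$ has defect zero, then $\{Y\}$ is a block. The vectors $Y$ and
$v_Y=\sum_{X\in B_0}\ph_Y(X)X$ are eigenvectors of $\sG_p$, with the same character.
\item[(v)] If $Y$ has full defect and $X\in B_0$, then $\ph_Y(X)\equiv d_X\pmod\fp$.
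\item[(vi)] For each root of unity $\eta$, the number
$\nu(\eta)=p^a\mu\{\theta_p=\eta\}$ equals $\sum|w_X|^2$, summed over the
$X\in B_0$ with $\theta_p(X)=\eta$.
\end{itemize}
\end{prop}
\begin{proof}
(i) By Theorem \ref{thm:frobenius}, $K$ and $K^{-1}$ are integral at $p$, and
$K=sW^{-1}$ is integral away from $p$. Next, $\mu(X)^{-1}E_X$ lies in $L$, so it
preserves $S^{-1}\rho(g)L$ by \eqref{eq:module}. Its diagonal entries in the basis
$S^{-1}\rho(g)Y$ are $|\rho(g)_{XY}|^2N/d_X^2$. Since $\Q(\zeta_{n_p})$ has only one
prime over $p$, an entry of $\rho(g)$ and its complex conjugate have the same
valuation. This gives the assertion at $p$, and Theorem \ref{thm:frobenius} gives
it away from $p$.

(ii) Let $e$ be the orthogonal projection onto $V_B$, and $f=U_p^{-1}eU_p$. Then
$S^{-1}eS$ is multiplication by $\varepsilon_B$, and $S^{-1}fS$ is its conjugate by
$T_p$. As $T_p\equiv1\pmod\fp$, these two integral matrices are congruent. So all
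non-leading coefficients of the characteristic polynomial of $e(1-f)e$ lie in
$\fp$. By Theorem \ref{thm:frobenius} they also lie in $\Z[1/p,\zeta_{n_p}]$, so
they are algebraic integers.

Every Galois conjugate of $e(1-f)e$ is Hermitian with eigenvalues in $[0,1]$. If
this operator were non-zero, the product of its non-zero eigenvalues would be an
algebraic integer in $\fp$ with all conjugates in $(0,1]$, which is impossible.
Hence $e=f$. So $U_p$ preserves $V_B$, and clearly $T_p$ does too.

(iii) The vector $WY/d_Y=K^{-1}\sum_X\ph_Y(X)X$ is integral at $\fp$. Its reduction
is non-zero and is the same for all $Y\in B$. It is supported on $B$ by (ii). Now
use the symmetry of $W$.

(iv) Here $E_Y\in L$, so $\{Y\}$ is a block, and $Y$ is an eigenvector by (ii). The
vector $v_Y$ is a multiple of the projection of $S_{p'}Y$ to $V_{B_0}$.

(v) We have $\ph_Y(X)=d_X\ph_X(Y)/d_Y$ and $\ph_X(Y)\equiv d_Y$.

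(vi) We have $S\one=S_{p'}S_p\one$, and $S_{p'}$ is unitary and commutes with $T_p$.
\end{proof}

If $a\ge1$, then $\one$ is not an eigenvector of $S_p$, since $w_\one$ is a unit by
(iii). In particular $T_p$ is not a scalar. The case $a=1$ of the next lemma is due
to Burciu and Palcoux \cite{BP}.

\begin{lemma}\label{lem:easy}
Let $\cC$ be integral and $a\in\{1,2\}$. Suppose that the vectors $v_Y$, for $Y$ of
defect zero, span a space of dimension at most one. (This always holds if $a=1$.)
Then $\cC$ has a non-trivial invertible object.
\end{lemma}
\begin{proof}
Every simple object has full defect or defect zero, and those in $B_0$ have full
defect. The vectors $v_Y$ all have $\tau(v_Y)=1$, so they coincide. They differ
from $\one$, which is not an eigenvector. Choose $X\ne\one$ in their support, or
any $X\neq\one$ in $B_0$ if no object has defect zero. By Proposition
\ref{prop:blocks}(v), Lemma \ref{lem:nozero} applies to $X$.
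\end{proof}

\section{Modular categories of even dimension not divisible by $16$}

In this section $p=2$ and $1\le a\le3$. We first find an invertible object, and then
deal with the possibility that it is a fermion.

\begin{lemma}\label{lem:even}
If $\cC$ is integral, then it has a non-trivial invertible object.
\end{lemma}
\begin{proof}
Let $2j$ be the order of $\diag(\theta_2(X))$, and put $x=\gamma^jU_2^j\one$. Then
$\ph_Y(x)=\theta_2(Y)^j=\pm1$, and both signs occur. So $x\ne\pm\one$ is a unit
vector, and its coordinates are rational by Galois symmetry. By Proposition
\ref{prop:blocks}(i), $2x_X\in\Z$, and $x_X\in\Z$ if $d_X$ is even. If $x=\pm X$,
then $d_X=1$ and we are done. Otherwise $a\ge2$ and
\[
x=\tfrac12(\pm X_1\pm X_2\pm X_3\pm X_4),
\]
for four distinct objects $X_i\in B_0$ of odd dimension.

By Proposition \ref{prop:blocks}(iii) and (vi), $\nu(\eta)$ is an integer, and it
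is at least the number of odd-dimensional $X\in B_0$ with $\theta_2(X)=\eta$. Also
$\sum_\eta\nu(\eta)=2^a$. We use the identity
\begin{equation}\label{eq:comm}
\fu^{-j}\ft\fu^j\ft^{-1}=\begin{pmatrix}1-j&j\\-j^2&1+j+j^2\end{pmatrix}.
\end{equation}
If $j\ge2$, the right side is, in $\sG_2$, a power of $\fu^{2j}$ times an upper
triangular matrix. Now $U_2^{2j}$ is a scalar, and $\one$ is an eigenvector of the
upper triangular matrices. So for $j\geq2$ the vector $x$ is an eigenvector of
$T_2$. The $X_i$ then have a common value $\theta_2(X_i)=\eta_0$, and
$\nu(\eta_0)\ge4$.

\emph{Case $a=2$.} As $\theta_2$ is not constant, we must have $j=1$. The block
$B_0$ consists of the four objects $X_i$, and $\tau(x)=\pm\frac12$ gives
$\nu(1)\in\{1,3\}$. Each $v_Y$ is supported on $\{\theta_2=1\}$ and differs from
$\one$. So if $\nu(1)=1$ there is no object of defect zero, and Lemma
\ref{lem:easy} applies.

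Let $\nu(1)=3$. Write $B_0=\{\one,X_1,X_2,Z\}$ with $\theta_2(Z)=-1$, and put
$d_i=d_{X_i}$. Each row of $W$ on $B_0$ has four non-zero entries and squared norm
$4$, so these entries are roots of unity. Since $K$ commutes with $T_2$, we have
$s_{ZX}=K_{ZZ}W_{ZX}$ for $X\in B_0$. Hence $s_{ZX}/d_Z$ is a root of unity, and
$d_1,d_2$ divide $d_Z$. On the other hand, $\ph_\one(x)=1$ and $\tau(x)=\frac12$
give $\pm d_1\pm d_2\pm d_Z=1$. So $d_1$ and $d_2$ are coprime, and
$d_1d_2\le d_Z\le d_1+d_2+1$. As they are odd, one of them is $1$.

\emph{Case $a=3$.} We derive a contradiction. For $\sigma\in\Gamma_2$ we have
$\sigma(S_2)=H_\sigma S_2$, so $w_\one^2$ is rational. It is an odd integer with
$|w_\one|^2\le8$, and $w_\one$ lies in a cyclotomic field of $2$-power conductor.
Hence $w_\one^2=\pm1$. From $S_2^{-1}=T_2U_2T_2$ we get
\[
\Theta:=\sum_\eta\nu(\eta)\eta=\sqrt8\,\gamma^3\,\overline{w_\one},\qquad
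\Theta^2=\pm8\gamma^6 .
\]
In particular $\Theta\notin\Z$, so $j\ge2$.

The Galois average of $\Theta/\eta_0$ is $\nu(\eta_0)-\nu(-\eta_0)$. Since
$\Theta/\eta_0$ is $\sqrt8$ times a root of unity of $2$-power order, this average
is $0$ or $\pm2$, and in the second case $\Theta/\eta_0=\pm2\pm2i$. Also
$\nu(\eta_0)+\nu(-\eta_0)<8$, because $\Theta/\eta_0\notin\Z$. It follows that
$\nu(\eta_0)=4$, $\nu(-\eta_0)=2$, and $\nu=2$ at one of $\pm i\eta_0$.

As $1$ is a value of $\theta_2$, we get $j=2$. Then
$\tau(x)=\frac18\sum_\eta\nu(\eta)\eta^2\ne0$, so $\one$ is one of the $X_i$ and
$\eta_0=1$. Thus $\Theta^2=\pm8i$ and $\gamma^6=\pm i$. But for $j=2$ the matrix
\eqref{eq:comm} is $-\fu^{-4}\ft^{-2}$, whose $2$-component acts on $\one$ by
$\pm\gamma^6$. This says that $\eta_0=\pm\gamma^6=\pm i$, a contradiction.
\end{proof}

In the next lemma $\cC$ need not be integral.

\begin{lemma}\label{lem:fermion}
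Let $f\in\cC$ be a fermion. Then some simple object that does not centralize $f$
has dimension $1$ or $\sqrt2$.
\end{lemma}
\begin{proof}
Write $\cC=\cC_0\oplus\cC_1$, where $\cC_0$ is the centralizer of $f$. We have
$\theta_{fY}=-\theta_Y$ for $Y\in\cC_0$, and $\theta_{fY}=\theta_Y$ for $Y\in\cC_1$.
Let $x'$ be the multiple of $U_2\one$ with $\ph_Y(x')=\theta_2(Y)$, and let $x$ be
its part supported on $\cC_1$. Then
$\ph_Y(x)=\frac12(\theta_2(Y)-\theta_2(fY))$, which is $\theta_2(Y)$ on $\cC_0$ and
$0$ on $\cC_1$. Hence $fx=x$, $\|x\|^2=\frac12$ and $\ph_\one(x)=1$.

For an orbit $O=\{X,fX\}$ in $\cC_1$, put
\[
(y_O,\delta_O)=\begin{cases}(2^{a/2}x_X,\ d_X)&\text{if }fX\ne X,\\
(2^{a/2}x_X/\sqrt2,\ d_X/\sqrt2)&\text{if }fX=X.\end{cases}
\]
Then $\delta_O^2$ is an integer. Indeed, if $fX=X$ then $X\otimes X^*$ is an
$f$-invariant object of $\cC_0$, and $f$ fixes no simple object of $\cC_0$
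\cite[Lemma 5.4]{Mu}, so $d_X^2$ is even. By Proposition \ref{prop:blocks}(i),
$y_O/\delta_O$ is integral at $2$, and $y_O\in\Z[\zeta_{2^k}]$ for some $k$. We have
\[
\sum_O|y_O|^2=\sum_O\M(y_O)=2^{a-2},\qquad\sum_Oy_O\delta_O=2^{(a-2)/2}.
\]
We must show that some $\delta_O$ is $1$. This is clear if only one $y_O$ is
non-zero.

Otherwise $a=3$ and $y_1\delta_1+y_2\delta_2=\sqrt2$, where the $y_i$ are roots of
unity, so that the $\delta_i^2$ are odd. Square roots of distinct odd square-free
positive integers are linearly independent over $\Q(\zeta_{2^k})$, so the
$\delta_i$ are integers. In
$\delta_1^2+\delta_2^2+2\delta_1\delta_2\,\mathrm{Re}(y_1\overline{y_2})=2$ the real
part is then rational, hence $0$ or $\pm1$. Since $2$ is not a square it is $0$,
and $\delta_1=\delta_2=1$.
\end{proof}

\section{Modular categories of odd dimension}

In this section $N$ is odd, $p$ is its smallest prime factor, and $a=2$. We assume
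that \emph{$\one$ is the only invertible object}, and we derive a contradiction.
We first determine the structure of the blocks, and then use it to cover $I$ by
sets of total measure less than $1$.

Let $q\ge p+2$ be the prime following $p$. Every divisor of $N/p^2$ is $1$ or at
least $q$. The category is integral, so each simple object has full defect or
defect zero, and $T_p=\diag(\theta_p(X))$. Since $\tau(v_Y)=1$, the character in
Proposition \ref{prop:blocks}(iv) is trivial on $T_p$. So $Y$ and $v_Y$ are
$\sG_p$-invariant when $Y$ has defect zero. The remaining blocks consist of objects
of full defect; we call them \emph{full}. A full block has at most $p^2$ objects,
because each row of $W$ has squared norm $p^2$ and no zero entry in the block.

For $\sigma\in\Gamma_p$, the matrix $H_\sigma$ is a permutation matrix, and
$\sigma(W)=H_\sigma W=WH_\sigma^{-1}$. So $W^{\pm1}$ sends rational
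$\Gamma_p$-invariant vectors to rational vectors. For $\sigma\in\Gamma_{p'}$, the
permutation $\sigma$ commutes with $W$ and $T_p$. Thus the whole Galois group
preserves $w$ and its support $B_0$.

\begin{lemma}
$T_p$ has order $p$, so that $\sG_p=\SL_2(\F_p)$.
\end{lemma}
\begin{proof}
Otherwise, by Proposition \ref{prop:blocks}(vi), some $X\in B_0$ has
$\theta_p(X)^p\ne1$. Since $X\ne X^*$, each of the two eigenspaces of duality on
$V_{B_0}$ has a constituent that does not factor through $\SL_2(\F_p)$. Such a
constituent has dimension at least $(p^2-1)/2$, by Clifford's theorem, because this
is the least size of a non-zero orbit of $\SL_2(\F_p)$ on
$\mathfrak{sl}_2(\F_p)^*$. As $|B_0|\le p^2$, the invariants of $V_{B_0}$ have
dimension at most one. This contradicts Lemma \ref{lem:easy}.
\end{proof}

Let $P$ be the projection onto the $T_p$-fixed vectors. We need three standard
facts about $\SL_2(\F_p)$. Compressions of $S$ of this kind are also used in
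\cite{Sch}.
\begin{itemize}
\item[(R1)] A vector $x$ fixed by $T_p$ and $\Gamma_p$ is the sum of an invariant
vector and a vector $x_\St$ in a copy of the Steinberg representation. We have
$PWx=px-(p+1)x_\St$. Each of the other $p-1$ components of $Wx$ under $T_p$ has
squared norm $(p+1)\|x_\St\|^2$.
\item[(R2)] If $x$ is fixed by $T_p$ and has $\Gamma_p$-average zero, then
$\|PWx\|^2=p\|x\|^2$.
\item[(R3)] An irreducible representation with $T_p$-fixed vectors, other than the
trivial and Steinberg representations, has dimension $\frac{p+1}2$ times that of its
fixed space. Its fixed vectors have $\Gamma_p$-average zero.
\end{itemize}

In a full block $B$, let $O_i$ be the $\Gamma_p$-orbits of objects with
$\theta_p=1$. Let $o_i\in V$ be the sum of the objects of $O_i$, and $d_i$ their
common dimension. Put $Q=p-PW$.

\begin{lemma}\label{lem:block}
There are positive integers $t_B,c_B$ and non-zero integers $\lambda_i,m_i$ with the
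following properties.
\begin{itemize}
\item[(i)] Each non-trivial $p$-th root of unity is the value of $\theta_p$ on
exactly $t_B$ objects $Z$ of $B$. These satisfy $d_Z=c_B$ and
$(Wo_i)_Z=\lambda_i$.
\item[(ii)] $Qo_i=\lambda_iz_B$, where $z_B=\sum_im_io_i$. Moreover
$m_i|O_i|=t_B\lambda_i$ and $\sum_i\lambda_im_i=p+1$.
\item[(iii)] $\sum_i\lambda_id_i=-c_B$, and $d_i\equiv-c_Bm_i\pmod p$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Lambda=\bigoplus_i\Z o_i$, and let $y$ be the projection of $K\one$ to $V_B$.
Then $Wy=\sum_{X\in B}d_XX$. So $y$ is rational, and hence $y\in\Lambda$. Some object
of $B$ has $\theta_p\ne1$, since otherwise $W=p$ on $V_B$, contrary to Proposition
\ref{prop:blocks}(iii). Hence $y_\St\ne0$.

The operator $PW$ preserves $\Lambda$, and its eigenvalues there are $p$ and $-1$,
by (R1). Modulo $p$ it has rank at most one, by Proposition \ref{prop:blocks}(iii).
So the eigenvalue $-1$ is simple. Consequently $(1-P)Wx=\lambda(x)u$ for
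$x\in\Lambda$, where $\lambda\colon\Lambda\to\Z$ is onto and $u$ is an integer
vector. Put $\lambda_i=\lambda(o_i)$, and choose the sign so that
$c_B=\lambda(y)>0$.

If $Z\in B$ and $\theta_p(Z)\ne1$, then $d_Z=c_Bu_Z$, so $u_Z$ is a positive divisor
of $N/p^2$. Applying (R1) to an $o_i$ with $\lambda_i\ne0$ gives
$u_Z^2\le(p+1)|O_i|<p^2$. Thus $u_Z=1$. Now (R1) gives (i), together with
$t_B\lambda(x)^2=(p+1)\|x_\St\|^2$.

It follows that $\langle Qx,x'\rangle=t_B\lambda(x)\lambda(x')$ on $\Lambda$. That is,
$Qx=\lambda(x)z_B$ with $m_i=t_B\lambda_i/|O_i|$. The $m_i$ are integers because
$\lambda$ is onto. From $Qz_B=(p+1)z_B$ we get $\lambda(z_B)=p+1$. Finally
$\sum_id_io_i=PWy=py-c_Bz_B$. Applying $\lambda$, and reducing modulo $p$, gives
(iii). In particular $m_i\neq0$.
\end{proof}

Note that $\lambda_i$ and $m_i$ have the same sign, and that $t_B\le p+1$ because
$|B|\le p^2$. For $B_0$ we write $t,c,z$, and $O_0=\{\one\}$. We call $O_i$
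\emph{large} if $d_i=c_B$, and \emph{small} otherwise.

\begin{lemma}\label{lem:size}
We have $\lambda_0=\pm1$. If $Y$ has defect zero then $\ph_Y(z)=0$, and if
$Y\in O_i\subseteq B$ then $\ph_Y(z)=-\lambda_0c_Bm_i/d_i$. In every full block:
\begin{itemize}
\item[(i)] small orbits have $d_i\le c_B/q$, and $\sum_{\rm small}\lambda_id_i=0$;
\item[(ii)] large orbits have $m_i\in\{-1,\,p-1,\,-p-1\}$, and
$\sum_{\rm large}\lambda_i=-1$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $s\one=Kw$, and $w_Z=\lambda_0$ for $Z\in B_0$ with $\theta_p(Z)\ne1$. As $K$
commutes with $T_p$, this shows $\lambda_0\mid c$. Since $\lambda_0^2\le p+1$, we get
$\lambda_0=\pm1$.

Now $Kz=\lambda_0QK\one$. This vector vanishes at objects of defect zero, and its
projection to $V_B$ is $\lambda_0c_Bz_B$. Since $PWz_B=-z_B$ and
$d_Y\ph_Y(z)=(WKz)_Y$, we obtain the stated values of $\ph_Y(z)$. They are algebraic
integers, and $|m_i|\le p+1<q$. Hence $d_i\mid c_B$, and small orbits have
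$d_i\le c_B/q$.

As $\sum_i|\lambda_i|\le p+1<q$, the sum $\sum_{\rm small}\lambda_id_i$ has absolute
value less than $c_B$. By Lemma \ref{lem:block}(iii) it is a multiple of $c_B$. So it
vanishes, and $\sum_{\rm large}\lambda_i=-1$. For large orbits the same lemma gives
$m_i\equiv-1\pmod p$.
\end{proof}

\begin{lemma}\label{lem:principal}
The integer $t$ is even and divides $p-1$. In $B_0$ there are two orbits $O_1,O_2$
of size $t$, each stable under the whole Galois group, with $m_1=\lambda_1$ odd and
$m_2=\lambda_2=-1$. All other orbits are singletons. If $r$ is the number of
singletons other than $\{\one\}$, then
\[
r\ge2\qquad\text{and}\qquad\lambda_1^2+(r+1)t\le p .
\]
\end{lemma}
\begin{proof}
Duality acts freely on the objects with a given value $\theta_p\ne1$, so $t$ is
even. By our assumption $c>1$, so $O_0$ is small. There is a large orbit $O_2$ with
$\lambda_2<0$. It is not the only orbit, so $m_2=-1$ and $|O_2|=t|\lambda_2|$.

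The space $(1-P)V_{B_0}$ has dimension $(p-1)t$, and the Steinberg representation
contributes $p-1$ to this. So (R3) gives
\begin{equation}\label{eq:count}
\sum_i(|O_i|-1)\le2(t-1).
\end{equation}
Hence $\lambda_2=-1$ and $|O_2|=t$, which divides $p-1$.

Now $\sum_{i\ne2}\lambda_im_i=p\equiv1\pmod t$. So there is another orbit $O_1$ whose
size $h$ does not divide $\lambda_1$. For $Z\in B_0$ with $\theta_p(Z)\ne1$, the
numbers $W_{ZX}$, $X\in O_1$, are Galois conjugate and have sum $\lambda_1$. They are
therefore irrational. By Lemma \ref{lem:variance} and (R2),
\[
(p-1)t\cdot\frac{p(h-1)}{h}\le\sum_{X\in O_1}\big\|(1-P)W(X-o_1/h)\big\|^2
=(p^2-p)(h-1).
\]
Thus $h\ge t$. By \eqref{eq:count}, $h=t$ and all other orbits are singletons. So
$m_1=\lambda_1$, and $m_i=t\lambda_i$ for $i\ne1,2$. Hence
$\lambda_1^2+t\sum_{i\ne1,2}\lambda_i^2=p$. This gives the second inequality, and
shows that $\lambda_1$ is odd.

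No large orbit has $m_i=p-1$, since $\lambda_0m_0+\lambda_2m_2\ge3$. By Lemma
\ref{lem:size}(ii), $O_2$ is then the only large orbit. So the Galois group cannot
exchange $O_1$ and $O_2$. If $r=0$, Lemma \ref{lem:size}(i) gives
$\lambda_0+\lambda_1d_1=0$, so $d_1=1$, contrary to our assumption. Finally, $r$ is
even by duality.
\end{proof}

In particular $p\ge3t+1\ge7$. From now on $O_1,O_2,\lambda_1$ refer to $B_0$, and
$\lambda=|\lambda_1|$. The numbers $\alpha_Y=\ph_Y(o_1)$ and $\beta_Y=\ph_Y(o_2)$ are
rational integers. For $Y$ of full defect, Proposition \ref{prop:blocks}(v) and Lemma
\ref{lem:block}(iii) give $\alpha_Y\equiv-tc\lambda_1$ and $\beta_Y\equiv tc$ modulo
$p$. The same lemma gives $1\equiv-tc\lambda_0$. Hence
\begin{equation}\label{eq:ab}
\alpha_Y\equiv\pm\lambda,\qquad\beta_Y\equiv\pm1\pmod p .
\end{equation}
Let $\mathcal H$ be the union, over all full blocks, of the large orbits with
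$m_i=-1$. Let $\mathcal S$ be the union of all small orbits.

\begin{lemma}\label{lem:heavy}
We have $\mu(\mathcal H)\ge t/p^2$ and $\mu(\mathcal S)\le t/(p^2q)$. Every large
orbit outside $\mathcal H$ is a singleton. For $Y\in\mathcal H$, the integer
$\alpha_Y+\beta_Y$ is odd and $\alpha_Y^2+\beta_Y^2\ge(p-\lambda)^2+1$.
\end{lemma}
\begin{proof}
Let $B$ be a full block, and take $Z\in B$ with $\theta_p(Z)\ne1$. Since
$(1-P)Wo_2=\pm(1-P)w$, we have $(so_2)_Z=\pm(Kw)_Z=\pm d_Z$. So $\beta_Z=\pm1$, and
$\ph_Z$ is not constant on $O_2$. Hence $K(X-X')$ has a non-zero projection to $V_B$
for some $X,X'\in O_2$. This projection is fixed by $T_p$ and has $\Gamma_p$-average
zero. So some orbit of $B$ is not a singleton.

An orbit with $m_i=-p-1$ would be the only orbit of $B$, and would be a singleton
because $t_B\le p+1$. So there is no such orbit. By Lemma \ref{lem:size}(ii), $B$ has
a large orbit with $m_i=-1$, and its size is at least $t_B$. An orbit with $m_i=p-1$
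has $\lambda_i=1$, so it is a singleton. The small orbits of $B$ contain at most
$t_B\sum_i|\lambda_i|\le t_Bq$ objects, each of dimension at most $c_B/q$. The two
bounds now follow from
\[
\sum_Bt_Bc_B^2/N=\mu\{\theta_p=\zeta_p\}=t/p^2 ,
\]
which holds by Proposition \ref{prop:blocks}(vi).

Let $Y\in\mathcal H$. Then $\ph_Y(z)=\pm1$ by Lemma \ref{lem:size}. The coefficients
of $z$ on singletons are multiples of the even number $t$. So
$\lambda_1\alpha_Y-\beta_Y$ is odd, and one of $\alpha_Y,\beta_Y$ is even. By
\eqref{eq:ab} that one has absolute value at least $p-\lambda$, and the other is
non-zero.
\end{proof}

\begin{lemma}\label{lem:bad}
The set $\mathcal B$ of objects $Y$ of defect zero with $\alpha_Y=\beta_Y=0$ has
$\mu(\mathcal B)\le r/q$.
\end{lemma}
\begin{proof}
Partition the $r$ non-trivial singletons of $B_0$ into Galois orbits $\Omega$. The
integers $\lambda_i$ are constant on each $\Omega$, because the Galois group
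preserves $w=p\one-\lambda_0z+(1-P)w$. For $Y\in\mathcal B$ we have
\[
0=\ph_Y(z)/t=\lambda_0+\sum_\Omega\lambda_\Omega\sum_{X\in\Omega}\ph_Y(X).
\]
The inner sums are integers, so one of them is odd. It suffices to show that, for
each $\Omega$, the set of $Y$ for which the inner sum is odd has measure at most
$|\Omega|/q$.

Fix $X\in\Omega$. As $X\ne X^*$, there is a prime $\ell$ such that the element $-1$ of
$\Gamma_\ell$ moves $X$. Clearly $\ell\ne p$. Also $\ell\mid N$, since otherwise
$\sG_\ell$ acts diagonally by Proposition \ref{prop:blocks}(iv). So $\ell\ge q$. The
number $h=|\Gamma_\ell X|$ is even, and $h\le|\Omega|<\ell$, so $h\mid\ell-1$.

If $\Gamma_\ell$ fixes $\ph_Y(X)$, the inner sum is divisible by $h$, hence even.
Let $\bar X$ be the mean of the orbit $\Gamma_\ell X$ in $V$. Then
\[
\sum_Y\mu(Y)\sum_{X'\in\Gamma_\ell X}|\ph_Y(X')-\ph_Y(\bar X)|^2
=\sum_{X'\in\Gamma_\ell X}\|X'-\bar X\|^2=h-1 .
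\]
Average this over the Galois group and apply Lemma \ref{lem:variance}. We find that
the set of $Y$ for which $\Gamma_\ell$ moves $\ph_Y(X)$ has measure at most
$h/\ell\le|\Omega|/q$.
\end{proof}

\begin{prop}\label{prop:odd}
If $N$ is odd and its smallest prime factor $p$ divides it exactly twice, then $\cC$
has a non-trivial invertible object.
\end{prop}
\begin{proof}
Suppose not, so that the preceding lemmas apply. Let $\mathcal G$ be the set of
$\Gamma_p$-fixed objects $Y$ with $\theta_p(Y)=1$ and $(\alpha_Y,\beta_Y)\ne(0,0)$.
For these $Y$, the character $\ph_Y$ is constant on $O_1$ and on $O_2$, so $t$ divides
$\alpha_Y$ and $\beta_Y$. Hence $\alpha_Y^2+\beta_Y^2\ge t^2$, and $\mathcal G$ is
disjoint from $\mathcal H$. By \eqref{eq:ab} and Lemma \ref{lem:heavy},
\[
I=\{\theta_p\ne1\}\cup\mathcal G\cup\mathcal H\cup\mathcal S\cup\mathcal B .
\]
For $i=1,2$, Lemma \ref{lem:block}(i) gives
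\[
\sum_{\theta_p(Y)=1}\mu(Y)\ph_Y(o_i)^2=\|PS_po_i\|^2=t-(p-1)t\lambda_i^2/p^2 .
\]
Put $H=((p-\lambda)^2+1)/t^2$, which is at least $1$ by Lemma \ref{lem:principal}.
Adding the two equations and dividing by $t^2$ yields
\[
\mu(\mathcal G)+H\mu(\mathcal H)\le\frac{2p^2-(p-1)(\lambda^2+1)}{tp^2}.
\]
Since $\mu(\mathcal H)\ge t/p^2$, it follows that
\[
\mu(\mathcal G)+\mu(\mathcal H)\le\frac{p^2-p(\lambda-1)^2}{tp^2}+\frac t{p^2}
\le\frac1t+\frac t{p^2}.
\]
Also $\mu\{\theta_p\ne1\}=(p-1)t/p^2$. Adding the bounds for the five sets, we obtain
\[
1\le\frac tp+\frac1t+\frac{r+t/p^2}{q},\qquad\text{where }2\le r\le\frac{p-1}t-1 .
\]
If $t\ge4$, the right side is less than $\frac13+\frac14+\frac14$. If $t=2$, it is at
most
\[
\frac2p+\frac12+\frac{p-3+4/p^2}{2q}.
\]
For $p=7$ and $q=11$ this is less than $0.98$. For $p\ge11$ it is less than $1$,
because $q\ge p+2$ and $p>8+4/p$. In each case we have a contradiction.
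\end{proof}

\section{Modular categories of dimension $8m$, with $m$ an odd cube-free integer}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:burnside}]
If $\cC$ is not integral, it has a non-trivial invertible object. If $\cC$ is
integral, it has one by Lemma \ref{lem:easy}, Lemma \ref{lem:even} or Proposition
\ref{prop:odd}.

Suppose that $\cC$ has no Tannakian subcategory of prime dimension and no
non-trivial pointed modular subcategory. Then every invertible object of prime order
is a fermion. Two distinct fermions whose product is a fermion generate a modular
subcategory, and so does an invertible object whose square is a fermion. So the only
non-trivial invertible object is a fermion $f$. In particular $p=2$.

By Lemma \ref{lem:fermion} there is a simple object $X$ of dimension $\sqrt2$. Then
$X\otimes X^*=\one\oplus f$. Since $\mathrm{End}(X\otimes X)$ has the same dimension
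as $\mathrm{End}(X\otimes X^*)$, also $X\otimes X=\one\oplus f$. So $X$ generates an
Ising category, and this is modular \cite[Appendix B]{DGNO}.
\end{proof}

\begin{theorem}\label{thm:solvable}
Let $\cC$ be a modular category of dimension $N=q_1^{b_1}q_2^{b_2}M$, where $q_1,q_2$
are odd primes and $b_1,b_2\ge0$. Suppose that $M$ is divisible neither by $16$ nor by
the cube of an odd prime, and that every prime whose square divides $M$ is smaller
than $q_1$ and $q_2$. Then $\cC$ is solvable.
\end{theorem}
\begin{proof}
The hypothesis passes to divisors of $N$, and we use induction on $N$. We may assume
that $M$ is prime to $q_1q_2$. We may also assume $M>1$, because fusion categories of
dimension $q_1^{b_1}q_2^{b_2}$ are solvable \cite[Theorem 1.6]{ENO2}.

We claim that $\cC$ contains one of the three kinds of subcategory listed in Theorem
\ref{thm:burnside}. If $N$ is even, that theorem applies. Let $N$ be odd. If some
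prime divides $N$ exactly once, Lemma \ref{lem:easy} gives an invertible object of
odd prime order, which generates a Tannakian or a modular subcategory. Otherwise the
smallest prime factor of $N$ divides it exactly twice, and Theorem
\ref{thm:burnside} applies again.

A pointed or Ising modular subcategory is solvable and is a Deligne factor of $\cC$.
If instead $\cC$ contains a Tannakian subcategory $\Rep(\Z/\ell)$, then $\cC$ is a
$\Z/\ell$-equivariantization of a $\Z/\ell$-extension of a modular category of
dimension $N/\ell^2$ \cite[Proposition 4.56]{DGNO}. Solvability is preserved by
Deligne products, and by extensions and equivariantizations by solvable groups
\cite[Proposition 4.5]{ENO2}. The result follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:solvable}, $\cC$ is solvable. Let $\Rep(G)$ be a maximal
Tannakian subcategory. Then $\cC$ is a $G$-gauging of its core $\cP$, which is
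modular of dimension $2^am/|G|^2$ \cite{DGNO}. Hence $|G|$ is square-free. By Natale's
theorem \cite[Theorem 1.1]{Na2}, the core of a weakly group-theoretical braided
fusion category is pointed, or is the product of a pointed category and an Ising
category.

For the converse we use the obstruction theory of \cite{ENO3,CGPW}. A homomorphism
$G\to\mathrm{Aut}^{br}(\cP)$ can be gauged when successive obstructions in $H^3(G,A)$
and $H^4(G,\C^\times)$ vanish. The choices at the two stages form torsors over
$H^2(G,A)$ and $H^3(G,\C^\times)$.

The form of the dimension forces $\gcd(|G|,\dim\cP)\le2$. If this greatest common
divisor is $1$, then $H^3(G,A)=0$. If it is $2$, then $\cP$ is the product of a Semion
category and a pointed category $\cP_1$ of order prime to $|G|$. In that case the
homomorphism is trivial on the first factor and lifts to an action on $\cP_1$. So the
first obstruction always vanishes. The Sylow subgroups of $G$ are cyclic, so
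$H^4(G,\C^\times)=0$ and the second vanishes as well.
\end{proof}

\begin{rmk}
The group $H^2(G,A)$ is trivial unless $|G|$ is even and $a=3$, when it has order $2$.
Different data may give equivalent categories, and we do not count equivalence
classes. If $m$ is square-free then $|G|\le2$, and the odd part of $A$ is cyclic.
Gauging inversion on a direct factor of $A$ then gives the metaplectic categories
found in \cite{BGNPRW,BPR}.
\end{rmk}

\begin{proof}[Proof of Corollary \ref{cor:sqfree}]
The Drinfeld center of a fusion category of square-free dimension $d$ is a modular
category of dimension $d^2$. It is solvable by Theorem \ref{thm:main}, and hence so is
the original category \cite[Proposition 4.5]{ENO2}. An integral weakly
group-theoretical fusion category of square-free dimension is group-theoretical
\cite[Proposition 9.1]{ENO2}.
\end{proof}

\begin{thebibliography}{BGNPRW}

\bibitem[Br]{Br} R. Brauer, \emph{On groups whose order contains a prime number to
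the first power I}, Amer. J. Math. 64 (1942).

\bibitem[BGNPRW]{BGNPRW} P. Bruillard, C. Galindo, S.-H. Ng, J. Plavnik, E. Rowell,
Z. Wang, \emph{On the classification of weakly integral modular categories},
arXiv:1411.2313.

\bibitem[BGPR]{BGPR} P. Bruillard, P. Gustafson, J. Plavnik, E. Rowell,
\emph{Dimension as a quantum statistic and the classification of metaplectic
categories}, arXiv:1710.10284.

\bibitem[BPR]{BPR} P. Bruillard, J. Plavnik, E. Rowell, \emph{Modular categories of
dimension $p^3m$ with $m$ square-free}, arXiv:1609.04896.

\bibitem[BD]{BD} S. Burciu, J. Dong, \emph{On braided fusion categories of almost
square-free dimension and pointed central de-equivariantizations}, arXiv:2611.40729.

\bibitem[BP]{BP} S. Burciu, S. Palcoux, \emph{Burnside type results for fusion
rings}, preprint (2023).

\bibitem[CGPW]{CGPW} S. Cui, C. Galindo, J. Plavnik, Z. Wang, \emph{On gauging
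symmetry of modular categories}, Comm. Math. Phys. 348 (2016).

\bibitem[CP]{CP} A. Czenky, J. Plavnik, \emph{On odd-dimensional modular tensor
categories}, arXiv:2007.01477.

\bibitem[DLN]{DLN} C. Dong, X. Lin, S.-H. Ng, \emph{Congruence property in conformal
field theory}, Algebra Number Theory 9 (2015).

\bibitem[DN]{DN} J. Dong, S. Natale, \emph{On the classification of almost
square-free modular categories}, arXiv:1612.09112.

\bibitem[DGNO]{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, \emph{On braided
fusion categories I}, Selecta Math. 16 (2010).

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Tensor
categories}, Amer. Math. Soc., 2015.

\bibitem[ENO1]{ENO3} P. Etingof, D. Nikshych, V. Ostrik, \emph{Fusion categories and
homotopy theory}, Quantum Topol. 1 (2010).

\bibitem[ENO2]{ENO2} P. Etingof, D. Nikshych, V. Ostrik, \emph{Weakly
group-theoretical and solvable fusion categories}, Adv. Math. 226 (2011).

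\bibitem[GN]{GN} S. Gelaki, D. Nikshych, \emph{Nilpotent fusion categories},
Adv. Math. 217 (2008).

\bibitem[Ha]{Ha} S. K. Hansen, \emph{Reshetikhin-Turaev invariants of Seifert
3-manifolds and a rational surgery formula}, Algebr. Geom. Topol. 1 (2001).

\bibitem[KSZ]{KSZ} Y. Kashina, Y. Sommerh\"auser, Y. Zhu, \emph{On higher
Frobenius-Schur indicators}, Mem. Amer. Math. Soc. 181 (2006).

\bibitem[M\"u]{Mu} M. M\"uger, \emph{Galois theory for braided tensor categories and
the modular closure}, Adv. Math. 150 (2000).

\bibitem[Na1]{Na1} S. Natale, \emph{On weakly group-theoretical non-degenerate
braided fusion categories}, arXiv:1301.6078.

\bibitem[Na2]{Na2} S. Natale, \emph{The core of a weakly group-theoretical braided
fusion category}, arXiv:1704.03523.

\bibitem[NS1]{NS1} S.-H. Ng, P. Schauenburg, \emph{Frobenius-Schur indicators and
exponents of spherical categories}, Adv. Math. 211 (2007).

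\bibitem[NS2]{NS2} S.-H. Ng, P. Schauenburg, \emph{Congruence subgroups and
generalized Frobenius-Schur indicators}, Comm. Math. Phys. 300 (2010).

\bibitem[OY]{OY} V. Ostrik, Z. Yu, \emph{On the minimal extension and structure of
weakly group-theoretical braided fusion categories}, arXiv:2105.01814.

\bibitem[Sc]{Sch} A. Schopieray, \emph{The dimension block of a spherical fusion
category}, arXiv:2609.35287.

\bibitem[Su]{Su} M. Suzuki, \emph{The nonexistence of a certain type of simple groups
of odd order}, Proc. Amer. Math. Soc. 8 (1957).

\bibitem[Tu]{Tu} V. Turaev, \emph{Quantum invariants of knots and 3-manifolds},
de Gruyter, 1994.

\end{thebibliography}
\end{document}
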